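\documentclass{amsart}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\Sg}{\Sigma}
\newcommand{\ptl}{\partial}
\newcommand{\var}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\II}{\mathrm{II}}
\newcommand{\escpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Stable drops in convex solid cones]{Anisotropic stable drops in convex solid cones\\ with arbitrary wetting}
\author{Claude}
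\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cc\subset\rr^3$ be a convex solid cone and $K$ a smooth strictly convex body. We do not assume that $K$ contains the origin; its position encodes the wetting energy of $\ptl\cc$. We prove that a stable drop which avoids the vertex is the intersection of $\cc$ with a homothetic copy of $K$, provided that the generators along which $\ptl\cc$ is curved meet the interior of $K$. The drop may have any topology and may cross the edges of $\cc$. In particular, we classify the stable drops in a wedge for every smooth elliptic surface tension and all wetting coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A small crystal $E$ lying in a container $\cc$ has the energy
\begin{equation}\label{eq:cap}
\int_{\Sg}h_{K_0}(N)\,d\Sg+\int_{D}\gamma\,dD .
\end{equation}
Here $\Sg$ is the free surface of $E$, with outer normal $N$, and $D$ is the wetted part of the wall. The surface tension $h_{K_0}$ is the support function of a convex body $K_0$, and $\gamma$ is the wetting coefficient. For fixed volume, the minimizers in the whole space are the Wulff shapes $p+\la K_0$, see \cite{taylor,fm,bm}. The corresponding constructions on a flat wall and in a corner are due to Winterbottom \cite{winterbottom} and to Zia, Avron and Taylor \cite{zat}. Since a physical drop need not reach the absolute minimum, one wants to know all the \emph{stable} drops, that is, the second order minima under the volume constraint.

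For closed hypersurfaces this question was answered by Barbosa and do Carmo \cite{bdc} in the isotropic case, with a second proof by Wente \cite{wente}, and by Palmer \cite{palmer} in the anisotropic one. Guo and Xia \cite{gx} treated half-spaces. In convex cones with $\gamma=0$ it was answered by Ritor\'e and Rosales \cite{rr} for the area, and by Rosales \cite{rosales} for anisotropic energies.

Let $\xi$ be the inner normal of a cone $\cc$, and suppose that $\gamma=\escpr{w,\xi}$ for a fixed vector $w$. This is no restriction in a wedge or in a trihedral corner with constant coefficients on the faces, nor in a circular cone with constant $\gamma$. By the divergence theorem, \eqref{eq:cap} equals
\[
\ee(E):=\int_\Sg h_K(N)\,d\Sg,\qquad K:=K_0+w .
\]
The arguments of \cite{wente,palmer,rosales} give a second variation of the form $-\int h_K(N)\,dm$, where $m\ge0$ measures the failure of umbilicity. They are conclusive when $h_K\ge0$, that is, when $0\in K$. For a liquid with contact angle $\vartheta$ in a wedge or a circular cone of half-opening $\alpha$, this means $|\vartheta-\pi/2|\le\alpha$. Outside this range the equilibria are of a different kind: they are bridges detached from the vertex, or concave menisci.

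A smallness condition of this type appears in the stability results of Li and Xiong \cite{lx} and Souam \cite{souam}, and in the Alexandrov type theorems for wedges in \cite{jwxz,mmy}. Beyond it, Choe and Koiso \cite{ck} classified stable capillary surfaces in a wedge when the boundary is embedded, the edge is not touched, and both angles are at least $\pi/2$. Koiso \cite{koiso} extended this to anisotropic energies and several hyperplanes, again for surfaces disjoint from the edges. These proofs apply an isoperimetric inequality inside each flat wall. In circular cones, L\'opez and Pyo \cite{lp} classified the embedded capillary surfaces with nonpositive mean curvature.

In this paper we remove the condition $0\in K$ in $\rr^3$. Our main result, Theorem~\ref{th:main}, is the following.
\begin{quotation}
\emph{Let $\cc\subset\rr^3$ be a piecewise smooth convex cone, and $K$ a smooth strictly convex body whose interior meets every generator line along which $\ptl\cc$ is curved. Then every stable drop that avoids the vertex is the intersection of $\cc$ with a body $p+\la K$.}
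\end{quotation}
For polyhedral cones there is no condition on $K$ at all. For a wedge there is no condition on the drop either, because the vertex can be placed anywhere on the edge (Corollary~\ref{cor:wedge}). In a circular cone we determine all bounded local minimizers of the capillary energy for $|\vartheta-\pi/2|>\alpha$, with no regularity assumption (Corollary~\ref{cor:circular}).

We use the same test function as \cite{wente,palmer,rosales}, but we do not look for a pointwise sign. In dimension two, stability says that $H^2\ee(E)$ is bounded above by a total curvature integral, where $H$ is the anisotropic mean curvature. The new step is a Gauss--Bonnet inequality (Proposition~\ref{prop:gb}), which bounds this integral by three times the volume of a truncation of $K$. The Wulff inequality for the truncated body bounds $H^2\ee(E)$ from below by the same number. Hence a stable drop is an equality case of the Wulff inequality. The idea of playing stability against an isoperimetric inequality comes from \cite{ck}, and the use of a truncated body goes back to \cite{winterbottom,zat}, see also \cite{crs}.

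The classification is not complete. It concerns embedded drops, and the main argument works only in $\rr^3$. Drops that wet the vertex are treated when $0\in K$ or $H\le0$ (Proposition~\ref{prop:vertex}), and we leave open the case in which $0\notin K$ and $H>0$. We do not know whether the condition on the generators can be dropped.

Section~\ref{sec:prel} contains the definitions and two basic facts about stationary drops. In Section~\ref{sec:gb} we prove the Gauss--Bonnet inequality, and in Section~\ref{sec:main} we classify stable drops.

\section{Preliminaries}\label{sec:prel}

Throughout, $K\subset\rr^3$ is a convex body whose boundary is smooth and has positive curvature. Its support function is $h_K$. On a surface with unit normal $N$ we set
\[
N_K:=(\nabla h_K)(N),\quad \var:=h_K(N)=\escpr{N_K,N},\quad v:=\escpr{x,N},
\]
\[
S:=dN,\quad A:=D^2h_K(N),\quad B:=dN_K=AS,\quad H:=\tfrac12\tr B ,
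\]
where $x$ is the position vector. With this sign, opposite to that of \cite{rosales}, the surface $\ptl K$ has $H=1$ for the outer normal. The point $N_K$ lies in $\ptl K$, and
\begin{equation}\label{eq:support}
\escpr{N_K-y,N}>0\quad\text{for all } y\in\operatorname{int}K .
\end{equation}
Since $A$ is positive definite on the tangent plane, $B$ is diagonalizable and
\begin{equation}\label{eq:umb}
\tr B^2-2H^2=2\,(H^2-\det B)\ge0 .
\end{equation}
If $H$ is constant and equality holds everywhere, then $N_K-Hx$ is locally constant. In that case each component of the surface is planar (if $H=0$) or lies in a translate of $H^{-1}\ptl K$.

Let $\cc\neq\rr^3$ be an open convex cone with vertex $0$. We write $\ptl\cc=\{r\,a(\theta);\,r\ge0\}$, where $a$ is a piecewise smooth closed curve in the unit sphere, parametrized by arc length. The finitely many corners of $a$ give the \emph{edges} of $\cc$. We orient $a$ so that the inner normal is $\xi=a'\times a$. Then
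\[
a''=-a+\kappa\,\xi,\qquad \xi'=-\kappa\,a',\qquad \II(y,y)=\frac{\kappa}{r}\,\escpr{y,a'}^2,
\]
where $\kappa\ge0$ and $\II$ is the second fundamental form of $\ptl\cc$. We will use the condition
\begin{equation}\label{eq:G}
\text{the line }\rr\,a(\theta)\text{ meets }\operatorname{int}K\text{ for every }\theta\text{ in the closure of }\{\kappa>0\}.\tag{G}
\end{equation}

A \emph{drop} is a nonempty bounded open set $E\subset\cc$, equal to the interior of its closure, such that $\Sg:=\overline{\ptl E\cap\cc}$ is a compact embedded surface with $\ptl\Sg=\Sg\cap\ptl\cc$ and $0\notin\Sg$. Away from the edges, we require $\Sg$ to be smooth and transversal to $\ptl\cc$. It may meet the edges at finitely many points, its \emph{corners}. Near a corner we only require that $\Sg$ be contained in a $C^1$ surface transversal to the edge. Neither $E$ nor $\Sg$ is assumed to be connected.

We denote by $N$ the outer normal of $E$ along $\Sg$, by $D:=\ptl E\cap\ptl\cc$ the wetted set, and by $|E|$ the volume. Thus $\int_\Sg v=3|E|$. Along $\ptl\Sg$, let $\nu$ and $\mu$ be the outer conormals of $\Sg$ and $D$, and let $\sigma:=\escpr{N,\mu}>0$. Then
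\begin{equation}\label{eq:frame}
N=\escpr{N,\xi}\,\xi+\sigma\mu,\qquad \xi=\escpr{N,\xi}\,N-\sigma\nu .
\end{equation}

Consider a variation that keeps $\ptl\Sg$ in $\ptl\cc$ and fixes a neighborhood of the corners. If its normal velocity is $f$, then the first variation formula \cite[Prop.~3.2]{rosales} and \eqref{eq:frame} give
\begin{equation}\label{eq:first}
\ee'(0)=\int_\Sg2Hf+\int_{\ptl\Sg}\frac f\sigma\,\escpr{N_K,\xi}.
\end{equation}
This formula does not depend on the position of $K$. Accordingly, a drop is \emph{stationary} if $H$ is constant and $\escpr{N_K,\xi}=0$ along $\ptl\Sg$. By continuity, $N_K$ is then parallel to the edge at each corner.

\begin{lemma}[Minkowski formula]\label{lem:mink}
If $E$ is stationary, then $\int_{\Sg'}(\var-Hv)=0$ for each component $\Sg'$ of $\Sg$. In particular, $\ee(E)=3H|E|$.
\end{lemma}

\begin{proof}
We have $\nabla\var=SN_K^\top$ and $\nabla v=Sx^\top$. Hence the continuous field $\var\,x^\top-v\,N_K^\top$ has divergence $2(\var-Hv)$. It is orthogonal to $\nu$ by \eqref{eq:frame}, because $x$ and $N_K$ are orthogonal to $\xi$.
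\end{proof}

Only the wetted part of the wall is relevant for a given drop. We therefore define
\[
\cc_E:=\{y\in\rr^3;\ \escpr{y,\xi}\ge0\text{ at every smooth point of }D\},\qquad K_E:=K\cap\cc_E .
\]
Note that $\overline\cc\subset\cc_E$. The Wulff inequality \cite{taylor,fm,bm} states that $\int_{\ptl E}h_L(N)\ge3|L|^{1/3}|E|^{2/3}$ for any convex body $L$, with equality only if $\overline E=p+\la L$ for some $p\in\rr^3$ and $\la>0$. Both sides are invariant under translations of $L$, so $L$ need not contain the origin.

\begin{lemma}\label{lem:wulff}
Let $E$ be a stationary drop with $|K_E|>0$. Then $H^2\ee(E)\ge3|K_E|$. If equality holds, then $\overline E=(p+\la K)\cap\overline\cc$, where $\la>0$ and $\escpr{p,\xi}=0$ on $D$.
\end{lemma}

\begin{proof}
We have $h_{K_E}\le h_K$, and $h_{K_E}(-\xi)\le0$ on $D$. Thus
\[
\ee(E)\ge\int_{\ptl E}h_{K_E}(N)\ge3|K_E|^{1/3}|E|^{2/3}.
\]
Since $H^2\ee(E)=\ee(E)^3/(9|E|^2)$ by Lemma~\ref{lem:mink}, the inequality follows.

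In case of equality, $\overline E=p+\la K_E$ and $h_{K_E}(N)=h_K(N)$ on $\Sg$. So, for $x\in\Sg$, the point $(x-p)/\la$ maximizes $\escpr{\cdot\,,N}$ over $K$, and it equals $N_K$. The boundary condition then gives $\escpr{p,\xi}=0$ on $\ptl\Sg$. This also holds on $D$, because every wetted generator meets $\ptl\Sg$. Therefore $p+\cc_E=\cc_E$ and $\overline E=(p+\la K)\cap\cc_E$. We conclude by using $\overline E\subset\overline\cc\subset\cc_E$.
\end{proof}

\section{A Gauss--Bonnet inequality for drops}\label{sec:gb}

The \emph{total curvature} of a stationary drop with $\int_\Sg|S|^2<\infty$ is
\[
I(E):=\int_\Sg\var\,\det B-\frac12\int_{\ptl\Sg}\II(N_K,N_K)\,\escpr{N_K,\mu}.
\]
For a closed surface of genus $g$ it equals $3(1-g)|K|$. In this section we prove the following estimate.

\begin{proposition}\label{prop:gb}
Assume \eqref{eq:G}. Let $E$ be a connected stationary drop with $H>0$, $0\notin\overline E$ and $\int_\Sg|S|^2<\infty$. Then $I(E)\le3|K_E|$.
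\end{proposition}

For $y\in\rr^3$, let $D_y$ be the closure of the set of smooth points of $D$ at which $\escpr{y,\xi}<0$. It is empty exactly when $y\in\cc_E$. We call $y$ \emph{generic} if it satisfies two conditions:
\begin{itemize}
\item it lies in neither of the two tangent planes at any edge;
\item whenever $\escpr{y,\xi(\theta)}=0$, we have $\kappa(\theta)\escpr{y,a'(\theta)}\ne0$, and the generator $\theta$ is transversal to $\ptl\Sg$.
\end{itemize}
The map
\begin{equation}\label{eq:planes}
(\theta,y_1,y_2)\longmapsto y_1\,a(\theta)+y_2\,a'(\theta)
\end{equation}
has Jacobian $\kappa\,|y_2|$. By Sard's theorem, applied to this map and to $\theta|_{\ptl\Sg}$, almost every $y$ is generic. For such a point only finitely many generators satisfy $\escpr{y,\xi}=0$, and we call them \emph{critical}. Moreover, $D_y$ is then a compact surface with piecewise $C^1$ boundary.

\begin{lemma}\label{lem:top}
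Let $E$ be as in Proposition~\ref{prop:gb}, and let $y\in\operatorname{int}K$ be generic. Then the number
\[
d(y):=\tfrac12\big(\chi(\ptl E\setminus D_y)-\chi(D_y)\big)
\]
satisfies $d(y)\le1$ if $y\in\cc_E$, and $d(y)\le0$ otherwise.
\end{lemma}

\begin{proof}
We first show that $\ptl E\setminus D_y$ is connected. Each component $\Sg_j$ of $\Sg$ separates $\cc$, and the connected set $E$ lies on one side of it. The other side $P_j$ is a component of $\cc\setminus\overline E$. Exactly one of these, say $P_0$, is unbounded.

For $j\ne0$, Lemma~\ref{lem:mink}, inequality \eqref{eq:support} and the divergence theorem in $P_j$ give
\[
0>-3H|P_j|=\int_{\Sg_j}\var\ge\int_{\Sg_j}\escpr{y,N}=-\int_{\ptl P_j\cap\ptl\cc}\escpr{y,\xi}.
\]
So there is a generator with $\escpr{y,\xi}>0$ that enters $\ptl P_j\cap\ptl\cc$, and we may take it transversal to $\ptl\Sg$. Follow it outwards. It alternates between dry segments and wetted segments, and it ends in $\ptl P_0$. The two endpoints of each bounded dry segment belong to the same component of $\Sg$, and the wetted segments avoid $D_y$. Hence $\Sg_j$ is joined to $\Sg_0$ in $\ptl E\setminus D_y$. Finally, any point of $D\setminus D_y$ is joined to $\Sg$ along its generator. This proves the connectedness.

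If $D_y=\emptyset$, we get $d(y)=\chi(\ptl E)/2\le1$. Otherwise, suppose that $D_y$ has $k\ge1$ components and $b$ boundary circles. Since $\ptl\cc$ is homeomorphic to a plane, $\chi(D_y)=2k-b$. By connectedness, $\chi(\ptl E\setminus D_y)\le2-b$. Thus $d(y)\le1-k\le0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gb}]
We extend $N_K$ to a map $G$ from a closed surface into $K$. We then express $I(E)$ through the degree of $G$, and compare this degree with $d(y)$.

\smallskip
\emph{Step 1. Construction of $G$.}
Every wetted generator contains a point of $\ptl\Sg$. There, $N_K$ is tangent to $\ptl\cc$ and $N\ne\pm\xi$, so the tangent plane of $\ptl\cc$ meets $\operatorname{int}K$. In the same way, the line containing a wetted edge meets $\operatorname{int}K$.

Using \eqref{eq:G} and a partition of unity in $\theta$, we can therefore choose a continuous, piecewise smooth map $c(\theta)\in\operatorname{int}K$, defined for the wetted generators, with two properties:
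\begin{itemize}
\item $c(\theta)$ lies in the tangent plane of $\ptl\cc$ along the generator $\theta$;
\item $c(\theta)\in\rr\,a(\theta)$ if $\kappa(\theta)>0$ or if the generator is an edge.
\end{itemize}
Indeed, near an edge or a point in the closure of $\{\kappa>0\}$ we take a constant multiple of $a$, and near any other $\theta$ we take a constant point.

Let $M$ be the closed surface obtained from $\ptl E$ by inserting the cylinder $\ptl\Sg\times[0,1]$ between $D$ (at $\tau=0$) and $\Sg$ (at $\tau=1$). We orient it like $\ptl E$. Define $G:M\to K$ by
\[
G=N_K\ \text{ on }\Sg,\qquad G=(1-\tau)\,c(\theta)+\tau N_K\ \text{ on the cylinder},\qquad G=c(\theta)\ \text{ on }D .
\]
This map is continuous because $0\notin D$. Its image is a null set. Let $\deg(G,y)$ be the degree of $(G-y)/|G-y|$, which vanishes for $y\notin K$.

\smallskip
\emph{Step 2. An integral formula.}
For almost every $y$, the number $\deg(G,y)$ is the signed count of the pairs $(t,p)\in(0,1)\times M$ with $t\,G(p)=y$. By the area formula,
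\[
3\int_K\deg(G,y)\,dy=\int_M\det(G,\ptl_1G,\ptl_2G),
\]
where the derivatives are taken in positively oriented coordinates. The surface $\Sg$ contributes $\int_\Sg\var\det B$, and $D$ contributes nothing.

Parametrize $\ptl\Sg$ by arc length $s$, oriented as the boundary of $D$. Then $(\tau,s)$ are positive coordinates on the cylinder, and $r\dot\theta=\escpr{\mu,a}$. Put $\beta:=\escpr{N_K,a'}$. Since $\escpr{G,\xi}=0$ on the cylinder,
\[
\escpr{\ptl_sG,\xi}=\kappa\,\dot\theta\,\escpr{G,a'},\qquad G\times\ptl_\tau G=c\times N_K .
\]
The last vector is parallel to $\xi$, so the determinant vanishes where $\kappa=0$. Where $\kappa>0$ we have $\escpr{G,a'}=\tau\beta$ and $c\times N_K=-\escpr{c,a}\,\beta\,\xi$. In both cases
\[
\det(G,\ptl_\tau G,\ptl_sG)=-\tau\,\kappa\,\beta^2\escpr{c,a}\,\dot\theta=-\tau\,\II(N_K,N_K)\,\escpr{c,\mu}.
\]
It follows that
\begin{equation}\label{eq:I1}
I(E)=3\int_K\deg(G,y)\,dy-\frac12\int_{\ptl\Sg}\II(N_K,N_K)\,\escpr{N_K-c,\mu}.
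\end{equation}

The last term is also a volume. Take $p\in\ptl\Sg$ with $\kappa>0$ and $\escpr{\mu,a}\ne0$. In the tangent plane of $\ptl\cc$, the line through $N_K(p)$ orthogonal to $\mu$ meets $\rr\,a$ at a point $p^*$. Let $T_p$ be the triangle with vertices $c$, $N_K(p)$ and $p^*$. By \eqref{eq:support} and \eqref{eq:frame} we have $\escpr{N_K-c,\mu}>0$. So $T_p$ has a base of length $\escpr{N_K-c,\mu}/|\escpr{\mu,a}|$ on the line $\rr\,a$, and height $|\beta|$. In the coordinates \eqref{eq:planes},
\[
\int_{T_p}|y_2|\,dy_1\,dy_2=\frac{\beta^2\,\escpr{N_K-c,\mu}}{6\,|\escpr{\mu,a}|}.
\]
Let $e(y)$ be the number of points $p$ with $y\in T_p$. By the area formula and \eqref{eq:planes},
\[
\int_{\rr^3}e(y)\,dy=\int_{\ptl\Sg}\kappa\,|\dot\theta|\int_{T_p}|y_2|\,dy_1\,dy_2\,ds\le\frac16\int_{\ptl\Sg}\II(N_K,N_K)\,\escpr{N_K-c,\mu}.
\]
With \eqref{eq:I1} this gives
\[
I(E)\le3\int_K\big(\deg(G,y)-e(y)\big)\,dy .
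\]
By Lemma~\ref{lem:top}, it remains to prove that
\begin{equation}\label{eq:goal}
\deg(G,y)\le d(y)+e(y)
\end{equation}
for every generic $y\in\operatorname{int}K\setminus G(M)$. We fix such a point.

\smallskip
\emph{Step 3. A model map of degree $d(y)$.}
Choose a continuous field $Y:\ptl E\to\rr^3$ such that:
\begin{itemize}
\item $\escpr{Y,N}>\var$ on $\Sg$;
\item $Y$ is tangent to $\ptl\cc$ on $D$, and is radial on the edges and on the critical generators.
\end{itemize}
These conditions are convex, and they can be met locally. At a corner, or at a point of $\ptl\Sg$ on a critical generator, take a large multiple of $\pm x$, which is transversal to $\Sg$. At the other points of $\Sg$ take a large multiple of $\mu$ or $N$, and on $D\setminus\ptl\Sg$ take zero. So $Y$ exists by a partition of unity.

The field $Z:=Y-y$ points out of $E$ on $\Sg$. On $D$ its outer normal component is $\escpr{y,\xi}$. Hence $Z$ points inwards in the interior of $D_y$, and outwards on $\ptl E\setminus D_y$.

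We claim that $Z$ leaves $D_y$ along the whole of $\ptl D_y$. On a critical generator,
\[
\escpr{Z,a'}=-\escpr{y,a'}\ne0,\qquad \frac d{d\theta}\escpr{y,\xi}=-\kappa\,\escpr{y,a'},
\]
so $Z$ points to the side where $\escpr{y,\xi}>0$. The rest of $\ptl D_y$ lies in $\ptl\Sg$ or in the edges. These are convex creases of $\ptl E$, across which the normal component of $Z$ changes sign. When such a crease is rounded off, the normal turns in the direction in which one crosses it. So, where $Z$ becomes tangent, it points from the face on which it is inward to the face on which it is outward. This proves the claim.

For a nowhere vanishing field $Z$ on a smooth closed surface, twice the degree of $Z$ is the total index of $Z^\top$ in the region where $Z$ is outward, minus its total index in the region where $Z$ is inward. In our case $Z^\top$ is transversal to the common boundary of the two regions. By the Poincar\'e--Hopf theorem for surfaces with boundary \cite{morse}, these indices are the Euler characteristics of the regions. Therefore $\deg(Y,y)=d(y)$.

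\smallskip
\emph{Step 4. Comparison of $G$ and $Y$.}
Regard $Y$ as a map on $M$ that is independent of $\tau$, and set $G_t:=(1-t)\,G+t\,Y$. On $\Sg$ we have $\escpr{G_t-y,N}>0$ by \eqref{eq:support}. On the rest of $M$ we have
\begin{equation}\label{eq:normal}
\escpr{G_t-y,\xi}=-\escpr{y,\xi}.
\end{equation}
So $G_t$ can take the value $y$ only on finitely many arcs. Each of them consists of a wetted segment $[p_1,p_2]$ of a critical generator and the two fibers $\{p_i\}\times[0,1]$ of the cylinder.

The right-hand side of \eqref{eq:normal} has a simple zero across such an arc $\Gamma$. Hence the contribution of $\Gamma$ to $\deg(G,y)-\deg(Y,y)$ is, up to sign, the winding number about $y$ of the image of $\ptl(\Gamma\times[0,1])$ under the homotopy. This loop lies in the tangent plane of $\ptl\cc$. It runs along straight segments
\[
Y(p_1)\to N_K(p_1)\to c\to N_K(p_2)\to Y(p_2),
\]
and returns to $Y(p_1)$ inside the line $\rr\,a$, which contains $c$ but not $y$. Its winding number is thus the sum of those of the two triangles with vertices $c$, $N_K(p_i)$ and $Y(p_i)$.

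At $p_i$, by \eqref{eq:frame}, the function $\escpr{\,\cdot-N_K,\mu}$ is negative at $c$ and at $y$, and positive at $Y(p_i)$. So, if the $i$-th triangle contains $y$, then $y\in T_{p_i}$. Adding over all the arcs, we obtain
\[
|\deg(G,y)-\deg(Y,y)|\le e(y).
\]
Together with Step 3, this proves \eqref{eq:goal}.
\end{proof}

\section{Anisotropic stable drops in solid cones}\label{sec:main}

Let $E$ be a stationary drop. Under a variation with normal velocity $f$ that keeps $\ptl\Sg$ in $\ptl\cc$, the derivatives of $2H$ and of $\escpr{N_K,\xi}$ are $-Lf$ and $\sigma\,\bb f$, where
\[
Lf=\divv(A\nabla f)+\tr(AS^2)\,f,\qquad \bb f=\escpr{A\nabla f,\nu}-qf .
\]
Here $q$ is a smooth function away from the corners, whose expression we do not need; see \cite{kp,gx}. By \eqref{eq:first}, the second variation of $\ee$ at fixed volume is $Q(f,f)$, where
\[
Q(f,g):=\int_\Sg\big(\escpr{A\nabla f,\nabla g}-\tr(AS^2)fg\big)-\int_{\ptl\Sg}qfg=-\int_\Sg g\,Lf+\int_{\ptl\Sg}g\,\bb f .
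\]
A \emph{test function} is a Lipschitz function on $\Sg$ that vanishes near the corners. We say that $E$ is \emph{stable} if it is stationary and $Q(f,f)\ge0$ for every test function with $\int_\Sg f=0$.

As in \cite{wente,palmer,rosales}, we use dilations and anisotropic parallel surfaces. Dilations have normal velocity $v$, and they give $Lv=2H$ and $\bb v=0$. A variation with velocity $N_K$ has normal velocity $\var$. To first order it leaves $N$ and $N_K$ unchanged, and it changes $B$ into $B(\mathrm{Id}+tB)^{-1}$. Thus $L\var=\tr B^2$ and $\sigma\,\bb\var=-\II(N_K,N_K)$. Put
\[
u:=\var-Hv,\qquad dm:=(\tr B^2-2H^2)\,d\Sg+\sigma^{-1}\,\II(N_K,N_K)\,d(\ptl\Sg).
\]
The measure $m$ is nonnegative by \eqref{eq:umb} and the convexity of $\cc$. For every test function $g$,
\begin{equation}\label{eq:uv}
Q(v,g)=-2H\int_\Sg g,\qquad Q(u,g)=-\int g\,dm .
\end{equation}

\begin{lemma}\label{lem:stab}
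Let $E$ be a stable drop. Then $m$ is finite, $\int_\Sg|S|^2<\infty$, and:
\begin{itemize}
\item[(i)] $\int_{\Sg'}v\,dm=0$ for each component $\Sg'$ of $\Sg$, and $\int\var\,dm\le0$;
\item[(ii)] if $H>0$, then $E$ is connected;
\item[(iii)] if $H\le0$, then $v>0$ in the interior of $\Sg$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Sg$ is $C^1$, there are logarithmic cut-off functions $0\le\eta_k\le1$ that vanish near the corners, equal $1$ outside shrinking neighborhoods of them, and satisfy $\int|\nabla\eta_k|^2\to0$. For any test function $\eta$ we have
\begin{equation}\label{eq:cut}
Q(\eta f,\eta g)=Q(f,\eta^2g)+\int_\Sg\Big(fg\,\escpr{A\nabla\eta,\nabla\eta}+\eta\,\escpr{A\nabla\eta,f\nabla g-g\nabla f}\Big).
\end{equation}
For $\eta=\eta_k$ and bounded $f,g$, the last integral tends to zero if $f=g$, or if $\nabla f,\nabla g\in L^2$.

Given a test function $f$, apply stability to $f-t_k\eta_kv$, where $t_k$ is chosen so that the mean vanishes. By \eqref{eq:uv} and \eqref{eq:cut}, in the limit we get
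\begin{equation}\label{eq:free}
Q(f,f)+\frac{2H}{3|E|}\Big(\int_\Sg f\Big)^2\ge0 .
\end{equation}

At a corner, $v\ne0$ by transversality. So there is $\Lambda\in\rr$ such that $\psi:=u+\Lambda v\ge1$ near that corner. Let $\zeta$ be a cut-off function equal to $1$ near the corner and supported where $\psi\ge1$. By \eqref{eq:uv} and \eqref{eq:cut},
\[
Q(\eta_k\zeta\psi,\eta_k\zeta\psi)=-\int\eta_k^2\zeta^2\psi\,dm+O(1).
\]
Then \eqref{eq:free} shows that $m$ is finite. Since $|S|^2$ is bounded by a constant multiple of $\tr B^2$, the functions $|S|$, $|\nabla u|$ and $|\nabla v|$ belong to $L^2$.

(i) Compute the limit of $Q(\eta_ku,\eta_kv)$ over $\Sg'$ from each of the two identities in \eqref{eq:uv}. With Lemma~\ref{lem:mink}, this gives
\[
\int_{\Sg'}v\,dm=2H\int_{\Sg'}u=0 .
\]
Now \eqref{eq:free} with $f=\eta_ku$ yields $\int\var\,dm=\int u\,dm\le0$.

(ii) Let $E'$ be a component of $E$. Take $f=\eta_kv$ on $\Sg\cap\ptl E'$, and $f=0$ elsewhere. In the limit, \eqref{eq:free} reads $6H|E'|\,(|E'|/|E|-1)\ge0$. So $E'=E$.

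(iii) Let $v^-:=\max\{-v,0\}$. Then $Q(\eta_kv^-,\eta_kv^-)\to2H\int v^-$. If $H<0$, inequality \eqref{eq:free} forces $v^-=0$. Since $Lv<0$, the function $v$ has no interior zero.

Suppose that $H=0$. Then $Q\ge0$ on all test functions, and the Cauchy--Schwarz inequality shows that $Lv^-=0$ weakly in the interior of $\Sg$. The function $v$ cannot vanish identically on a component, since that component would be invariant under dilations. By the strong maximum principle, $v$ has a strict sign in the interior of each component. By (i), each component $\Sg'$ is then a bounded plane section of $\cc$.

The constant vector $N_K$ on $\Sg'$ is orthogonal to $N$ by Lemma~\ref{lem:mink}, and orthogonal to $\xi$ along $\ptl\Sg'$. So it is tangent to the closed curve $\ptl\Sg'$ at every smooth point, and therefore $N_K=0$. Hence all the components have the same normal $N$, namely the normal of $K$ at $0$. Bounded parallel sections of $\cc$ lie on the same side of the vertex, so $v$ has the same sign on all of them. This sign is positive because $\int_\Sg v=3|E|$.
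\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\cc\subset\rr^3$ be a piecewise smooth convex solid cone, and $K$ a smooth strictly convex body, not necessarily containing the origin, such that \eqref{eq:G} holds. If $E$ is a stable drop with $0\notin\overline E$, then
\[
\overline E=(p+\la K)\cap\overline\cc
\]
for some $\la>0$ and some $p\in\rr^3$ with $\escpr{p,\xi}=0$ on the wetted set.
\end{theorem}

\begin{proof}
The field $x/|x|^3$ is divergence free on $\overline E$ and tangent to $\ptl\cc$. So $\int_\Sg v/|x|^3=0$, and Lemma~\ref{lem:stab}\,(iii) implies $H>0$. By Lemma~\ref{lem:stab}\,(ii), $E$ is connected.

Along $\ptl\Sg$ we have $\var=\sigma\escpr{N_K,\mu}$. Using \eqref{eq:umb} and Lemma~\ref{lem:stab}\,(i), we get
\[
0\ge\int\var\,dm=2\int_\Sg\var\,(H^2-\det B)+\int_{\ptl\Sg}\II(N_K,N_K)\,\escpr{N_K,\mu}=2\big(H^2\ee(E)-I(E)\big).
\]
By Lemma~\ref{lem:mink} and Proposition~\ref{prop:gb}, it follows that
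\[
0<3H^3|E|=H^2\ee(E)\le I(E)\le3|K_E| .
\]
Thus $|K_E|>0$, and equality holds in Lemma~\ref{lem:wulff}. This finishes the proof.
\end{proof}

\begin{corollary}\label{cor:wedge}
Let $\cc\subset\rr^3$ be a convex wedge or a trihedral corner. Consider the energy \eqref{eq:cap}, where $K_0$ is any smooth strictly convex body and $\gamma$ is an arbitrary real constant on each face. Let $E$ be a stable drop, and in the trihedral case assume that $\overline E$ does not contain the vertex. Then $E$ is the intersection of $\cc$ with the interior of a Wulff shape $p+\la K_0$.
\end{corollary}

\begin{proof}
The normals of the faces are linearly independent, so $\gamma=\escpr{w,\xi}$ for some $w$. Condition \eqref{eq:G} is empty. In a wedge, place the origin at a point of the edge outside $\overline E$. Now apply Theorem~\ref{th:main} to $K=K_0+w$.
\end{proof}

For drops that wet the vertex we have the following partial result, which does not need \eqref{eq:G}. When $0\in\operatorname{int}K$ and there are no corners, it is the two-dimensional embedded case of the theorem of Rosales \cite{rosales}.

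\begin{proposition}\label{prop:vertex}
Let $E$ be a stable drop. If $0\in K$ or $H\le0$, then each component of $\Sg$ is planar or is contained in a translate of $H^{-1}\ptl K$.
\end{proposition}

\begin{proof}
If $H\le0$, then Lemma~\ref{lem:stab}\,(i) and (iii) give equality in \eqref{eq:umb} on $\Sg$. If $0\in K$, then $\var\ge0$, and Lemma~\ref{lem:stab}\,(i) gives equality wherever $\var>0$. In the interior of $\{\var=0\}$ the normal is constant, so equality holds there too. By continuity it holds everywhere.
\end{proof}

\begin{example}\label{ex:cap}
Let $\cc$ be a circular cone, and $K$ a ball centered on its axis that crosses every generator but does not contain $0$. Then $K\cap\cc$ is bounded by two spherical caps and a band of $\ptl\cc$. It is stable, since it minimizes $\ee$ for its volume by the Wulff inequality.

The region between the vertex and the far cap is also stable. Indeed, we can modify $K$ away from that cap so that it contains the origin. This does not change $Q$, and it turns the region into a minimizer. So the hypothesis $0\notin\overline E$ is needed for the conclusion of Theorem~\ref{th:main}.
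\end{example}

The second drop in this example loses energy when a small bubble opens at the vertex. This observation leads to an unconditional classification in circular cones. Let $\cc$ have unit axis $e_3$ and half-opening $\alpha<\pi/2$. For $\vartheta\in(0,\pi)$, the capillary energy of a bounded set $E\subset\cc$ of finite perimeter is
\[
P(E;\cc)-\cos\vartheta\ \mathcal H^2(\ptl^*E\cap\ptl\cc).
\]
It equals $\ee(E)$ when $K$ is the unit ball centered at $-(\cos\vartheta/\sin\alpha)\,e_3$. We call $E$ a \emph{local minimizer} if $0<|E|$ and, for some $\varepsilon>0$, we have $\ee(E)\le\ee(E')$ for all bounded $E'\subset\cc$ with $|E'|=|E|$ and $|E\triangle E'|<\varepsilon$. The range $|\vartheta-\pi/2|\le\alpha$ is the one in which $0\in K$.

\begin{corollary}\label{cor:circular}
Let $E$ be a bounded local minimizer in a circular cone of $\rr^3$. Up to a null set:
\begin{itemize}
\item[(i)] if $\vartheta>\pi/2+\alpha$, then $E$ is a ball contained in $\cc$, or $E=\la K\cap\cc$ for some $\la>0$;
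\item[(ii)] if $\vartheta<\pi/2-\alpha$, then $E$ is the bounded component of $\cc\setminus(-\la K)$ for some $\la>0$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i), put $K^+:=K$ and $F:=E$. In case (ii), put $K^+:=-K$ and $F:=\cc\setminus E$. In both cases $\ee(E)=\int_{\ptl^*F\cap\cc}h_{K^+}(N_F)$, where $N_F$ is the outer normal of $F$. Moreover, each ray of $\overline\cc$ crosses $\ptl K^+$ twice, transversally. In particular, \eqref{eq:G} holds.

Let $z(x)=x/\rho(x)$ be the first crossing point of the ray through $x$, and let $U_t:=\{x\in\cc;\,\rho(x)<t\}$. The field $z$ takes values in $\ptl K^+$, is tangent to $\ptl\cc$, and has $\divv z=2/\rho$. The outer normal of $K^+$ at $z$ is $-\nabla\rho/|\nabla\rho|$. By the divergence theorem in $F\cap U_t$, for almost every $t$, replacing $F$ by $F\setminus U_t$ lowers the energy by at least
\[
\int_{F\cap U_t}\divv z\ge\frac2t\,|F\cap U_t| .
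\]
The volume can be restored away from the vertex, at a cost of at most $\Lambda|F\cap U_t|$ with $\Lambda$ independent of $t$, see \cite[Lem.~17.21]{maggi}. Hence $|F\cap U_t|=0$ for small $t$.

Away from the vertex, local minimizers of the capillary energy in $\rr^3$ are bounded by smooth surfaces that meet the wall at the angle $\vartheta$, see \cite{taylor77,dm}. So $E$ is a stable drop.

In case (i) we have $0\notin\overline E$, and Theorem~\ref{th:main} applies. If $D=\emptyset$, then $E$ is a ball. Otherwise the normals $\xi$ along $D$ span $\rr^3$, and so $p=0$.

In case (ii), take the largest $t$ with $U_t\subset E$. Then $\Sg$ touches the cap $\{\rho=t\}$ from outside $U_t$. This cap is stationary with mean curvature $-1/t$. The two surfaces are tangent at the contact point, even when it lies on the wall, since both meet the wall at the angle $\vartheta$. Comparing their second fundamental forms, we get $H\le-1/t<0$.

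By Lemma~\ref{lem:stab}\,(iii) and Proposition~\ref{prop:vertex}, $\Sg$ is a radial graph on which $N_K=H(x-p)$ for some $p$. Its boundary meets every generator, so the condition $\escpr{N_K,\xi}=0$ gives $p=0$. Thus $E=U_\la$ with $\la=-1/H$. (Once the sign of $H$ is known, this last step also follows from \cite{lp}.)
\end{proof}

\begin{remark}[Polyhedral containers]
Stability depends only on the wetted faces. So Corollary~\ref{cor:wedge} also describes the stable drops in a convex polyhedron that wet at most three faces, provided that these faces have independent normals and the drop avoids their common vertex.
\end{remark}

\begin{remark}[Higher dimensions]
For hypersurfaces of dimension $n\ge3$, the integral $\int\var\,dm$ involves the second symmetric function of the anisotropic principal curvatures. This is no longer the Jacobian of $N_K$, so the degree argument of Section~\ref{sec:gb} does not apply. We do not know whether Theorem~\ref{th:main} holds in that case.
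\end{remark}

\begin{thebibliography}{99}

\bibitem{bdc} J.~L.~Barbosa and M.~do Carmo, \emph{Stability of hypersurfaces with constant mean curvature}, Math. Z. \textbf{185} (1984), 339--353.

\bibitem{bm} J.~E.~Brothers and F.~Morgan, \emph{The isoperimetric theorem for general integrands}, Michigan Math. J. \textbf{41} (1994), 419--431.

\bibitem{crs} X.~Cabr\'e, X.~Ros-Oton and J.~Serra, \emph{Sharp isoperimetric inequalities via the ABP method}, J. Eur. Math. Soc. \textbf{18} (2016), 2971--2998.

\bibitem{ck} J.~Choe and M.~Koiso, \emph{Stable capillary hypersurfaces in a wedge}, Pacific J. Math. \textbf{280} (2016), 1--15.

\bibitem{dm} G.~De Philippis and F.~Maggi, \emph{Dimensional estimates for singular sets in geometric variational problems with free boundaries}, J. Reine Angew. Math. \textbf{725} (2017), 217--234.

\bibitem{fm} I.~Fonseca and S.~M\"uller, \emph{A uniqueness proof for the Wulff theorem}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{119} (1991), 125--136.

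\bibitem{gx} J.~Guo and C.~Xia, \emph{Stable anisotropic capillary hypersurfaces in a half-space}, Indiana Univ. Math. J. \textbf{74} (2025), arXiv:2301.03020.

\bibitem{jwxz} X.~Jia, G.~Wang, C.~Xia and X.~Zhang, \emph{Heintze--Karcher inequality and capillary hypersurfaces in a wedge}, arXiv:2209.13839.

\bibitem{koiso} M.~Koiso, \emph{Stable anisotropic capillary hypersurfaces in a wedge}, Math. Eng. \textbf{5} (2023), no.~2.

\bibitem{kp} M.~Koiso and B.~Palmer, \emph{Geometry and stability of surfaces with constant anisotropic mean curvature}, Indiana Univ. Math. J. \textbf{54} (2005), 1817--1852.

\bibitem{lx} H.~Li and C.~Xiong, \emph{Stability of capillary hypersurfaces with planar boundaries}, J. Geom. Anal. \textbf{27} (2017), 79--94.

\bibitem{lp} R.~L\'opez and J.~Pyo, \emph{Capillary surfaces in a cone}, arXiv:1410.5749.

\bibitem{mmy} H.~Ma, J.~Ma and M.~Yang, \emph{Anisotropic capillary hypersurfaces in a wedge}, arXiv:2403.19815.

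\bibitem{maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{morse} M.~Morse, \emph{Singular points of vector fields under general boundary conditions}, Amer. J. Math. \textbf{51} (1929), 165--178.

\bibitem{palmer} B.~Palmer, \emph{Stability of the Wulff shape}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3661--3667.

\bibitem{rr} M.~Ritor\'e and C.~Rosales, \emph{Existence and characterization of regions minimizing perimeter under a volume constraint inside Euclidean cones}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4601--4622.

\bibitem{rosales} C.~Rosales, \emph{Compact anisotropic stable hypersurfaces with free boundary in convex solid cones}, arXiv:2302.06538.

\bibitem{souam} R.~Souam, \emph{On stable capillary hypersurfaces with planar boundaries}, arXiv:2111.01500.

\bibitem{taylor77} J.~E.~Taylor, \emph{Boundary regularity for solutions to various capillarity and free boundary problems}, Comm. Partial Differential Equations \textbf{2} (1977), 323--357.

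\bibitem{taylor} J.~E.~Taylor, \emph{Crystalline variational problems}, Bull. Amer. Math. Soc. \textbf{84} (1978), 568--588.

\bibitem{wente} H.~C.~Wente, \emph{A note on the stability theorem of J.~L.~Barbosa and M.~Do Carmo for closed surfaces of constant mean curvature}, Pacific J. Math. \textbf{147} (1991), 375--379.

\bibitem{winterbottom} W.~L.~Winterbottom, \emph{Equilibrium shape of a small particle in contact with a foreign substrate}, Acta Metall. \textbf{15} (1967), 303--310.

\bibitem{zat} R.~K.~P.~Zia, J.~E.~Avron and J.~E.~Taylor, \emph{The summertop construction: crystals in a corner}, J. Statist. Phys. \textbf{50} (1988), 727--736.

\end{thebibliography}

\end{document}
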